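# Backreacted de Sitter brane-worlds and the growth of the bulk black hole in the self-tuning theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct time-dependent solutions of the holographic self-tuning theory that include the full backreaction of the brane, for flat, spherical and hyperbolic slicing. The boundary metric is static, the scalar source is constant, and the interior initially contains any prescribed static black hole. The brane expands forever and becomes de Sitter. When it carries a light scalar mode, we prove that its radiation generically makes the black hole grow without bound, so that the event horizon follows the brane to the boundary. The temperature of this horizon is the de Sitter temperature, and its entropy is an explicit function of the Hubble rate. This replaces the relation proposed in the probe limit at a static horizon, where we show that the induced geometry is in general not de Sitter.

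**Keywords:** Braneworld, Cosmology, de Sitter, Black holes, Holography

## 1. Introduction, Results and Outlook

The vacuum energy expected from quantum field theory exceeds the one inferred from cosmology by many orders of magnitude [1]. Self-tuning models try to resolve this by letting additional degrees of freedom absorb the vacuum energy. In the holographic model of [2], our universe is a brane with induced gravity [3] inside a five-dimensional Einstein-dilaton bulk. The brane separates a UV region, which ends on an AdS boundary, from an IR region. Flat branes then exist without a tuning of the brane vacuum energy.

The cosmology of this model is much less understood. It was shown in [4] that a static, flat-sliced bulk generically admits no curved brane. The de Sitter branes found there need a curved boundary or a time-dependent source. With static boundary conditions one faces nonlinear partial differential equations with a moving interface, and these were solved in [5] only for a probe brane. The probe becomes de Sitter near the boundary, where the approximation was argued to be accurate. The classic backreacted moving branes [6] have either no running scalar or specially matched potentials.

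Betzios and Papadoulaki [7] extended the probe analysis to bulk black holes. They proposed that the brane is also de Sitter near the black hole horizon, with temperature and entropy related to those of the black hole. Their relation contains an integration constant of the trajectory, and they left the backreacted problem open.

In this paper we remove the probe approximation. We first show that the near-horizon de Sitter phase does not exist in general, because a probe simply crosses a static horizon. A relation between the two horizons does exist, but it comes from backreaction. Our assumptions on the potentials are (2.2) and (2.3). They do not require the brane potentials to be small.

**Result I.** *Take any static, asymptotically AdS black hole of the bulk theory, with any of the three slicings and any constant source. There is a family of solutions of the full bulk equations and matching conditions, depending on two arbitrary small functions, with the following properties.*

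1. *The boundary metric and the source are those of the static black hole. Beyond a finite distance behind the brane, so are the initial data.*
2. *The brane exists for infinite proper time. For some $\gamma>0$ its scale factor $a$ and Hubble rate $H$ obey*
$$H=H_0+O(a^{-\gamma}),\qquad \dot H=O(a^{-\gamma}),\qquad H_0^2=\frac{W_B(0)}{6U_B(0)} .\tag{1.1}$$
3. *The past of the brane is bounded by a regular null surface $\mathcal H$. Its late-time temperature in brane proper time, and its entropy per unit proper brane volume, are*
$$T_{\mathcal H}=\frac{H_0}{2\pi}=T_{dS},\qquad s_{\mathcal H}=\frac1{4G_5}\left(\frac{2H_0\ell}{H_0\ell+\sqrt{1+H_0^2\ell^2}}\right)^{3},\tag{1.2}$$
*where $\ell$ is the AdS radius.*

An accelerating brane has a causal horizon even in empty AdS. The second result shows that $\mathcal H$ is the horizon of the bulk black hole.

**Result II.** *Suppose that the brane carries a light scalar mode, decaying as $a^{-\gamma_*}$, in the sense of (5.4). Then, except on a hypersurface in the space of the free functions, there are marginally trapped surfaces on outgoing light rays arbitrarily close behind $\mathcal H$. Their area radius grows as $a^{1-\gamma_*/2}$ and diverges in finite boundary time. Hence $\mathcal H$ is the event horizon of the black hole, and (1.2) gives its temperature and entropy.*

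Neither quantity in (1.2) depends on the initial black hole, on the slicing or on the trajectory. Result I confirms the UV prediction of [5] for the induced geometry. Result II shows that the probe picture nevertheless fails for the bulk.

Several related ideas are known. A wall that reaches the AdS boundary is accompanied by a crunch in solutions with exact de Sitter symmetry [8, 9]. Perturbative arguments for a similar singularity behind thin walls were given in [10]. Brane de Sitter entropy was related to a bulk area in [11], and a bulk event horizon at temperature $H/2\pi$ was found numerically for a prescribed de Sitter boundary in [12]. Here the boundary is static, no de Sitter symmetry is imposed, and both the expansion and the collapse are derived from the nonlinear equations. Our use of null coordinates and Hardy's inequality at the boundary follows [13]. The trapping argument is in the spirit of [14].

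Some questions remain open. Our solutions are homogeneous, and the brane starts near the boundary. We construct a family of them, and do not prove that all nearby initial data behave in the same way. Without a light mode we show only that $\mathcal H$ is the horizon of brane observers. Brane potentials with a term linear in the scalar are not covered. Finally, $H_0$ is set by the unscreened brane vacuum energy. A viable self-tuning cosmology must therefore avoid this branch, which has the same boundary conditions as the flat vacuum.

The paper is organized as follows. Section 2 gives the equations and section 3 discusses static black holes and the probe. The backreacted solutions are constructed in section 4, and their late-time properties are derived in section 5. The appendices contain the estimates.

## 2. The self-tuning theory

We use the action of [2, 7], with $M^3=1/16\pi G_5$ and hats denoting induced quantities:

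$$S=M^3\!\int\! d^5x\sqrt{-g}\Big[R-\tfrac12(\partial\varphi)^2-V\Big]+M^3\!\int\! d^4x\sqrt{-\hat g}\Big[-W_B-\tfrac12Z_B(\partial\varphi)^2+U_B\hat R\Big]+S_{GH}.\tag{2.1}$$

The four potentials are smooth functions of $\varphi$. We set $\ell=1$ and assume

$$V=-12+\tfrac12m^2\varphi^2+O(\varphi^4),\qquad m^2=\Delta(\Delta-4),\qquad 2<\Delta<\tfrac72 .\tag{2.2}$$

Writing $W_0,U_0,Z_0$ for the brane potentials at $\varphi=0$, we also assume

$$W_0,U_0,Z_0>0,\qquad W_B'(0)=U_B'(0)=0,\qquad m_B^2\equiv W_B''(0)-12H_0^2U_B''(0)\ge0 .\tag{2.3}$$

The conditions on odd derivatives are automatic if the theory is symmetric under $\varphi\to-\varphi$. The others are inequalities. We abbreviate

$$\delta=4-\Delta,\qquad d=\min(\delta,1)>\tfrac12,\qquad \kappa=m^2+\tfrac{15}4=(\Delta-2)^2-\tfrac14 .$$

### 2.1 Field equations and matching conditions

Let $d\Sigma_k^2$ be a three-metric of constant curvature $k$, of either sign or zero. We write

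$$ds^2=-\Omega^2du\,dv+\frac{d\Sigma_k^2}{z^2},\qquad Q=-\frac{4z_uz_v}{\Omega^2z^2},\qquad G=4+\frac{V-6kz^2}{3Q}.\tag{2.4}$$

The area radius is $1/z$ and the boundary is $z=0$. Ingoing rays have constant $u$ and outgoing rays have constant $v$. The bulk equations are

$$z_{uv}=G\,\frac{z_uz_v}{z},\tag{2.5}$$

$$\varphi_{uv}=\frac3{2z}(z_u\varphi_v+z_v\varphi_u)+\frac{V'}{Q}\frac{z_uz_v}{z^2},\tag{2.6}$$

$$\frac{Q_c}{Q}=\frac{z\varphi_c^2}{6z_c}+G\,\frac{z_c}{z},\qquad c=u,v .\tag{2.7}$$

Given (2.5), the pair (2.7) is equivalent to the two Raychaudhuri equations. The remaining Einstein equation follows from the Bianchi identity.

Let $\mathcal C$ be the left side minus the right side of (2.7) for $c=u$. Differentiating it and using the other three equations gives

$$\mathcal C_v=(4-G)\frac{z_v}{z}\,\mathcal C .\tag{2.8}$$

It is therefore enough to impose $\mathcal C=0$ on the brane.

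On the brane $a=1/z$, and a dot denotes the derivative with respect to proper time $\tau$. The unit normal $n$ points to the IR, and $[X]=X^{IR}-X^{UV}$. On each side $K\equiv\partial_n\log z=\sqrt{Q+H^2}$. The induced metric and $\varphi$ are continuous, and

$$6[K]=W_B+\tfrac12Z_B\dot\varphi^2-6U_B(H^2+kz^2)-6HU_B'\dot\varphi,\tag{2.9}$$

$$[\partial_n\varphi]=W_B'-U_B'\hat R+Z_B(\ddot\varphi+3H\dot\varphi)+\tfrac12Z_B'\dot\varphi^2 .\tag{2.10}$$

The spatial Israel condition follows from these. By the Codazzi equation and (2.10), the difference between the two sides of the Israel condition is a conserved tensor on the brane. Its energy density vanishes by (2.9), so its pressure vanishes when $H\neq0$.

## 3. Embeddings of black holes

### 3.1 The static solutions

The static black holes considered in [7] have the form

$$ds^2=\frac{dr^2}{f}+e^{2A}\big(-f\,dt_\partial^2+d\Sigma_k^2\big).\tag{3.1}$$

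With $z=e^{-A}$, such a solution is described near the boundary by two functions $\varphi=\Phi(z)$ and $Q=Q_0(z)$. We put $\Phi_1=z\,d\Phi/dz$, and write $G_0$ for the corresponding value of $G$. The source is $j=\lim_{z\to0}z^{-\delta}\Phi$. The only properties needed for the estimates are those given by the standard near-boundary expansion,

$$(z\partial_z)^n\Phi=O(z^\delta),\qquad (z\partial_z)^n(Q_0-1)=O(z^{2d}),\qquad n\ge0 .\tag{3.2}$$

### 3.2 The probe brane at a static horizon

In proper time, the probe equation (4.16) of [7] reads

$$E=a^4\sqrt{f+\dot r^2}\,\big(F\dot r^2+W_B\big),\tag{3.3}$$

where $E$ is conserved and $F$ is a smooth function of $r$ built from the potentials. For $E\ne0$ the velocity is nonzero at $f=0$, so the brane crosses the horizon in finite proper time. The near-horizon expansion covers only $|\log(a/a_h)|\ll1$. It determines the value of $H$ at the crossing, but it does not imply that $H$ is constant.

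For example, take the planar black hole with $\varphi=0$ and $f=1-a_h^4/a^4$. Then $E=6U_0a^4\sqrt{f+H^2}\,(H_0^2-H^2)$. Differentiating at $a=a_h$ gives

$$\dot H=-\frac{(4H^2+2)(H_0^2-H^2)}{H_0^2-3H^2}.\tag{3.4}$$

This is nonzero whenever $E\neq0$, whereas flat-sliced de Sitter space has $\dot H=0$. A lasting de Sitter phase requires $a$ to change by a large factor. A horizon that stays near such a brane must therefore grow with it.

## 4. Beyond the probe brane limit

### 4.1 The bulk equations

For small $\epsilon>0$ we introduce

$$u=-\epsilon e^{-t},\qquad x=\frac vu,\qquad \xi=1-x,\qquad D=\partial_t+x\partial_x=|u|\partial_u .$$

We work at $t\ge0$. The boundary is placed at $x=1$ and the brane at

$$x=\lambda\equiv\Big(\sqrt{1+H_0^2}-H_0\Big)^2 .$$

The UV side is $\lambda<x<1$ and the IR side is $0\le x<\lambda$. The unknowns $p_\pm,w,q$ are defined by

$$2z_v=e^{p_+},\qquad -2z_u=e^{p_-},\qquad Y\equiv\frac{2z}{|u|}=\int_x^1e^{p_+}dx',$$

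$$\varphi=\Phi(z)+\chi,\qquad \chi=Y^{3/2}w,\qquad Q=Q_0(z)+q .\tag{4.1}$$

When all unknowns vanish and $\epsilon\to0$, this is a de Sitter brane in Poincaré AdS, the evanescent brane of [4].

Equation (2.5) becomes

$$\partial_xp_-=h_-\equiv-\frac{e^{p_+}G}{Y},\qquad Dp_+=h_+\equiv-\frac{e^{p_-}G}{Y}.\tag{4.2}$$

Subtracting the static equation from (2.6) gives

$$\partial_x\big(D+\tfrac32\big)w-\frac{\kappa w}{\xi^2}=\mathcal F\equiv\kappa\Big(\frac{e^{p_++p_-}}{Y^2}-\frac1{\xi^2}\Big)w+\frac{e^{p_++p_-}}{Y^{7/2}}\,\mathcal R,\tag{4.3}$$

$$\mathcal R=\frac{V'(\varphi)}{Q}-\frac{V'(\Phi)}{Q_0}-m^2\chi-\Phi_1(G-G_0)-\tfrac32G\chi .$$

In the same way (2.7) becomes

$$q_x=-\frac{e^{p_+}}Y\big(4q+\mathcal S(\theta_+)\big),\qquad Dq=-\frac{e^{p_-}}Y\big(4q+\mathcal S(\theta_-)\big),\tag{4.4}$$

$$\mathcal S(\theta)=\tfrac16\big(Q(\Phi_1+\theta)^2-Q_0\Phi_1^2\big)+\tfrac13\big(V(\varphi)-V(\Phi)\big).$$

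Here $\theta_+=z\chi_v/z_v$ and $\theta_-=z\chi_u/z_u$, that is,

$$\theta_+=\tfrac32\chi-Y^{5/2}e^{-p_+}w_x,\qquad \theta_-=\tfrac32\chi-Y^{5/2}e^{-p_-}\big(D+\tfrac32\big)w .$$

No term has been dropped. At $x=1$ we impose $w=0$ and $p_+=p_-$.

### 4.2 The matching conditions

On the brane $w$ is continuous, and we define

$$\omega=\frac{(e^{p_-}-\lambda e^{p_+})^{UV}}{Y},\qquad \varphi_A=-\Phi_1+\frac{Y^{3/2}}{\omega}\Big(w_t+\tfrac32(1-\omega)w\Big).$$

On a solution these equal $d\log a/dt$ and $d\varphi/d\log a$. We substitute $\dot\varphi=H\varphi_A$ and $d/d\tau=(H/\omega)\partial_t$ in the matching conditions.

Equation (2.9) is then algebraic in $H$. At the background, the $H$-derivative of its left side minus its right side is $12U_0H_0\ne0$. It therefore determines $H$, near $H_0$, as a smooth function of $\varphi,\varphi_A,Q^{UV},Q^{IR}$ and $kz^2$.

The brane lies at $x=\lambda$ with this Hubble rate provided that

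$$(p_+-p_-)^{UV}=\log\frac{K^{UV}-H}{\lambda(K^{UV}+H)},\qquad [p_\pm]=\big[\log(K\mp H)\big].\tag{4.5}$$

The part of (4.4) tangent to the brane is, on each side,

$$q_t=-\frac{e^{p_-}}Y\big(4q+\mathcal S(\theta_-)\big)+\frac{\lambda e^{p_+}}Y\big(4q+\mathcal S(\theta_+)\big)\equiv-4q+\mathcal B .\tag{4.6}$$

Finally, $[\partial_n\varphi]=[(K-H)(\Phi_1+\theta_+)]$. We divide (2.10) by $H_0(1-\lambda)^{3/2}$ and keep on the left the terms linear in the unknowns. Using $1-\lambda=2H_0\sqrt\lambda$, we obtain

$$-2\lambda[w_x]-Z_0H_0(w_{tt}+3w_t)-\frac{m_B^2}{H_0}w=J,\tag{4.7}$$

which defines $J$. By (2.3), both sides of (2.10) vanish when the scalar vanishes identically. Thus $J$ consists of a term linear in the static profile $\Phi$, and of products of at least two small quantities.

### 4.3 The linear problem

Put $\psi=e^{3t/2}w$, $x=e^{-2y}$ and $\tilde t=t+y$. The brane is at $y=y_0$, with $\sinh y_0=H_0$. Equations (4.3) and (4.7) combine into

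$$\partial_{\tilde t}^2\psi+L\psi=\mathbf F .\tag{4.8}$$

The forcing $\mathbf F$ equals $-4xe^{3t/2}\mathcal F$ in the bulk and $-e^{3t/2}J/(Z_0H_0)$ at $y_0$. The operator $L$ is self-adjoint in $L^2(dy+Z_0H_0\delta_{y_0})$. It is defined by the following form on $H^1_0(0,\infty)$:

$$\langle\psi,L\psi\rangle=\int_0^\infty\!\Big(\psi_y^2+\frac{\kappa\psi^2}{\sinh^2y}\Big)dy+\Big(\frac{m_B^2}{H_0}-\frac94Z_0H_0\Big)\psi(y_0)^2 .\tag{4.9}$$

Since $\kappa>-1/4$, Hardy's inequality bounds the integral below by a positive multiple of $\int\psi_y^2$. The form is thus non-negative when $\psi(y_0)=0$. Consequently the negative spectrum of $L$ consists of at most one simple eigenvalue, $-\alpha^2$. We put $\alpha=0$ if there is none.

The assumption $m_B^2\ge0$ makes $L+9/4$ strictly positive, so that

$$\gamma_*\equiv\tfrac32-\alpha>0 .\tag{4.10}$$

An eigenfunction with $\alpha>0$ is a four-dimensional scalar of squared mass $\gamma_*(3-\gamma_*)H_0^2$, which decays as $a^{-\gamma_*}$. We fix a rate $0<\gamma<\min(\gamma_*,\delta)$.

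### 4.4 The backreacted solution

We prepare the initial state during $0\le t\le1$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Let $J_0$ and $e_0$ be arbitrary small smooth functions supported in $[0,1]$. We replace

$$J\to\vartheta J+J_0,\qquad \mathcal B^{UV}\to\mathcal B^{UV}+e_0 ,\tag{4.11}$$

and require $w=q=0$ for $t\le0$. The two functions excite the brane scalar and change the brane energy. The equations are unmodified for $t\ge1$, and the IR bulk equations are never modified.

Appendix B proves that, for small $\epsilon$, the system (4.2), (4.3), the first of (4.4), and (4.5)–(4.7) has a solution for all $t\ge0$. All unknowns decay as $e^{-\gamma t}$. We now check that it solves the original problem.

Define $z=|u|Y/2$, so that $2z_v=e^{p_+}$. By (4.2), the functions $2z_u$ and $-e^{p_-}$ have the same $v$-derivative. They agree at $x=1$, and hence on the UV side. Conditions (4.5) give, on both sides of the brane,

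$$e^{p_-}=Y\omega\,\frac{K+H}{2H},\qquad \lambda e^{p_+}=Y\omega\,\frac{K-H}{2H}.\tag{4.12}$$

Thus $e^{p_-}-\lambda e^{p_+}$ is continuous, as is $z_u+\lambda z_v$. It follows that $2z_u=-e^{p_-}$ on the IR side too.

Next define $\Omega$ by (2.4). Equation (4.12) gives $d\tau=\omega\,dt/H$ from either side. The induced metric is therefore continuous, and $H$ is its Hubble rate. Equation (4.6) sets $\mathcal C=0$ on the brane, and (2.8) extends this to the bulk. Hence all equations of section 2 hold for $t\ge1$, and the IR bulk equations hold for $t\geq0$.

On the ingoing ray $t=0$ we have $\varphi=\Phi(z)$ and $Q=Q_0(z)$. We can therefore attach the static black hole to its past on the IR side, and continue this ray through the static horizon. Consider the achronal slice made of three pieces:

- the ray $t=1$, from the boundary to the brane;
- the outgoing ray through that point of the brane, followed back to $t=0$;
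- the rest of the ray $t=0$.

The unmodified equations hold to the future of this slice, and its last piece carries the data of the static black hole.

At the boundary, appendix B gives $\chi=O(z^2)$ and $Q\to1$. Since $\delta<2$, the source is still $j$. The boundary metric is $-dt_\partial^2+d\Sigma_k^2$, with $dt_\partial=e^{p_+}du$. This proves the first part of Result I.

## 5. Asymptotic cosmologies

### 5.1 The de Sitter phase

The quantities $H-H_0$, $H_t$ and $\omega-1$ are all $O(e^{-\gamma t})$. Therefore

$$t=H_0\tau+\text{const}+O(e^{-\gamma t}),\qquad a=a_0e^{H_0\tau}\big(1+O(a^{-\gamma})\big).\tag{5.1}$$

This proves (1.1). The brane reaches the boundary at $u=v=0$, after infinite proper time but finite boundary time.

### 5.2 Temperature and entropy

The coordinate $v$ does not decrease along causal curves, and it tends to $0$ from below along the brane. The past of the brane is therefore bounded by $\mathcal H=\{v=0\}$. On this surface $z$ and $\varphi$ are $C^1$, while $\Omega$ is continuous and positive. Followed into the past, $\mathcal H$ enters the static region and approaches the original Killing horizon.

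Label outgoing rays by the Kruskal coordinate $\mathcal V$ of the original black hole. On the ray $t=0$, this is a $C^1$ function of $v$ with nonzero derivative. The ray that meets the brane at time $\tau$ has $v=-\lambda\epsilon e^{-t}$, so (5.1) gives

$$\mathcal V_{\mathcal H}-\mathcal V(\tau)=\text{const}\cdot e^{-H_0\tau}\big(1+o(1)\big).\tag{5.2}$$

The rate of this exponential redshift is the surface gravity that enters Hawking's calculation [15], and we define the temperature by it. It gives $T_{\mathcal H}=H_0/2\pi$, which is the Gibbons–Hawking temperature of the brane [16].

For the entropy we compare $\mathcal H$ and the brane along ingoing rays, as in [17]. The ratio of their area radii is

$$\frac{Y(t,\lambda)}{Y(t,0)}=1-\lambda+O(e^{-\gamma t}),\qquad 1-\lambda=\frac{2H_0}{H_0+\sqrt{1+H_0^2}} .$$

Its cube divided by $4G_5$ gives (1.2), and this completes Result I.

We can also compare with $S_{dS}=\pi/(G_4H_0^2)$, where $G_4=G_5/U_0$ is the induced Newton constant. Let $S_{\mathcal H}=4\pi s_{\mathcal H}/3H_0^3$ be the horizon entropy per Hubble volume. Restoring $\ell$,

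$$\frac{S_{\mathcal H}}{S_{dS}}=\frac{8H_0^2\ell^3}{3U_0\big(H_0\ell+\sqrt{1+H_0^2\ell^2}\big)^3}.\tag{5.3}$$

### 5.3 The growth of the black hole

We say that the brane carries a light mode if

$$\gamma_*<\gamma_0\equiv\min\big(\delta,\tfrac32\big).\tag{5.4}$$

This holds on an open set of parameters. Suppose that $m_B^2<\gamma_0(3-\gamma_0)Z_0H_0^2$, and multiply all brane potentials by a large common factor. For a fixed trial function with $\psi(y_0)\ne0$, the form of $L+(\frac32-\gamma_0)^2$ then becomes negative, which is (5.4).

For $\Delta=3$ the criterion is explicit. The integral part of the form of $L+\frac14$, at fixed $\psi(y_0)=1$, is minimized by multiples of $(\cosh y-1)/\sqrt{\sinh y}$ on the UV side and $1/\sqrt{\sinh y}$ on the IR side. The minimum is $\sinh y_0/(\cosh y_0-1)$. Hence (5.4) is equivalent to

$$2Z_0H_0^2-m_B^2>1+\sqrt{1+H_0^2}.\tag{5.5}$$

Even constant brane potentials can satisfy this.

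The mechanism behind Result II is simple. The mode decays as $a^{-\gamma_*}$, but the energy that it sends into the bulk, measured in boundary time, grows as $a^{4-2\gamma_*}$. The corresponding horizon radius is $a^{1-\gamma_*/2}$. Appendix C proves this in the nonlinear theory. It finds points with $Q=0$ and

$$v\to0^+,\qquad u\to0^-,\qquad 1/z\asymp a^{1-\gamma_*/2},\tag{5.6}$$

where $a$ is the scale factor on the same ingoing ray and $\asymp$ means bounded above and below up to constants.

At these points the outgoing expansion vanishes and the ingoing expansion is negative. By the Raychaudhuri equation, the area never increases again along the outgoing rays through them. These rays cannot reach infinity in any extension that obeys the null energy condition. They accumulate on $\mathcal H$ from behind, whereas the outgoing rays with $v<0$ reach the boundary. Thus $\mathcal H$ is the event horizon, which is Result II.

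## Appendix A. Estimates for the linear problem

Let $\mathcal A$ be the space of functions $h(t)$ with $e^{\gamma t}h\in H^4(0,\infty)$. Let $\mathcal A_0$ be the subspace whose extension by zero to $t<0$ is still locally $H^4$. We use the following standard facts.

- $\mathcal A$ is a Banach algebra and $\mathcal A_0$ is an ideal. Smooth functions that vanish at the origin act smoothly on $\mathcal A$.
- For $s\ge0$, the shift $h(t+s)$ has norm at most $e^{-\gamma s}$ on $\mathcal A$. The delay $h(t-s)$ has norm $e^{\gamma s}$ on $\mathcal A_0$.

We write $h\in\xi^cL^p$ if $\xi^{-c}\|h(\cdot,x)\|_{\mathcal A}$ is in $L^p(dx)$. Elements of $L^\infty$ are taken to be continuous in $x$ on each side of the brane.

Let $\mathcal F$ be $\mathcal A_0$-valued, in $L^2$ on the UV side and in $L^\infty$ on the IR side. Let $J\in\mathcal A_0$. We claim that the retarded solution of (4.3) and (4.7) is $\mathcal A_0$-valued, and that the following norms are bounded by those of $\mathcal F$ and $J$:

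$$\begin{aligned}
\text{UV:}&\quad w_t,\ w_x\in L^2,\qquad w\in\xi L^2,\qquad \partial_xDw\in\xi^{-1}L^2,\\
\text{IR:}&\quad w,\ w_x,\ Dw\in L^\infty,\\
\text{brane:}&\quad w,\ w_t,\ w_{tt},\ w_x^{UV},\ w_x^{IR}\in\mathcal A_0 .
\end{aligned}\tag{A.1}$$

**Energy estimate.** By the spectral theorem, the propagator of (4.8) grows in the energy norm at most as $e^{\alpha'\tilde t}$, for any $\alpha'>\alpha$. Choose $\alpha'<\frac32-\gamma$. The function $e^{-(3/2-\gamma)\tilde t}\mathbf F$ is square integrable, and so are its first four time derivatives. Duhamel's formula and Young's inequality give the same property for the energy norm of $\psi$.

The forcing is supported in $\tilde t\ge y$. Finite speed of propagation therefore gives $w=0$ for $t<0$. We obtain $w,w_t,w_x\in L^2$ away from $x=0$, and $w,w_t\in\mathcal A_0$ on the brane. Hardy's inequality gives $w\in\xi L^2$, and (4.3) then bounds $\xi\,\partial_xDw$.

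**The IR side.** Since $\partial_xD=(D+1)\partial_x$, equation (4.3) integrates to

$$w_x(t,x)=\int_0^\infty e^{-5s/2}\Big(\mathcal F+\frac{\kappa w}{\xi^2}\Big)(t-s,xe^{-s})\,ds .\tag{A.2}$$

This integral operator has norm at most $(\frac52-\gamma)^{-1}$ on $L^\infty$. Together with $w(x)=w(x_1)-\int_x^{x_1}w_x\,dx'$, it forms a contraction on $0\le x\le x_1$ for small fixed $x_1$. The bounded solution coincides with the energy solution, by uniqueness for this Volterra system on compact subsets of $x>0$. Hence $w\in L^\infty$ on the IR side, and (A.2) gives $w_x\in L^\infty$ there. Integrating (4.3) in $x$ from the brane bounds $Dw$.

**The brane.** On the UV side, $Dw$ and $\partial_xDw$ are in $L^2$ near the brane. Thus $Dw$ has a trace, and so does $\lambda w_x=Dw-w_t$. Finally (4.7) bounds $w_{tt}$, because $Z_0>0$. This proves (A.1).

## Appendix B. Solving the nonlinear equations

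We take $w$ as in (A.1). The function $q$ is $\mathcal A_0$-valued and $p_\pm$ are $\mathcal A$-valued, with norms

$$\begin{aligned}
\text{UV:}&\quad q\in\xi^{2+d}L^\infty,\quad Dq\in\xi^{1+d}L^\infty,\quad q_x\in\xi L^1,\quad p_\pm,\ \partial_tp_\pm,\ \partial_xp_\pm\in L^\infty,\\
\text{IR:}&\quad q,\ p_\pm\in L^\infty,\\
\text{brane:}&\quad q,\ q_t\in\mathcal A_0\ \text{ on each side}.
\end{aligned}\tag{B.1}$$

We also require $p_+=p_-$ at $x=1$. We work in the ball of small radius $\eta$ in this Banach space.

By (3.2) and $\gamma<\min(\delta,2d)$, the functions $\Phi,\Phi_1$ lie in $\xi^dL^\infty$, while $Q_0-1$ and $z^2$ lie in $\xi^{2d}L^\infty$. Their norms are $O(\epsilon^d)$. On the UV side, $\partial_t$ preserves these weights and $D$ costs one power of $\xi$. From (A.1) we have $w\in\xi^{1/2}L^\infty$, and

$$\chi\in\xi^2L^\infty\cap\xi^{5/2}L^2,\qquad\theta_+\in\xi^{5/2}L^2,\qquad \chi_t,\ D\chi,\ D\theta_+\in\xi^{3/2}L^2 .\tag{B.2}$$

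The last bound uses $Dw_x=\partial_xDw-w_x$. We now define a map on the ball in four steps.

**Step 1: $q$ on the brane.** We solve $(\partial_t+4)q=\mathcal B$ on each side, with the modification (4.11). The function $\mathcal B$ involves only traces controlled by (A.1) and (B.1), and lies in $\mathcal A_0$. Since $\gamma<4$, the new $q$ and $q_t$ lie in $\mathcal A_0$.

**Step 2: $q$ in the bulk.** Starting from these new values, we integrate

$$\partial_x(q/Y^4)=-e^{p_+}Y^{-5}\mathcal S(\theta_+)\tag{B.3}$$

away from the brane. On the IR side all factors are bounded. On the UV side, (B.2) gives

$$\mathcal S\in\xi^{d+5/2}L^2+\xi^5L^1,\qquad D\mathcal S\in\xi^{d+3/2}L^2+\xi^4L^1 .$$

The $L^1$ parts come from $\theta_+^2$. By Cauchy–Schwarz, the integral of (B.3) is $O(\xi^{d-2})$. Hence $q\in\xi^{2+d}L^\infty$, and (B.3) also gives $q_x\in\xi L^1$.

Next apply $D+1$ to (B.3). Its right side is then in $\xi^{d-7/2}L^2+\xi^{-1}L^1$. The value of $D(q/Y^4)$ on the brane is controlled by step 1 and the trace of $\mathcal S$. Integration gives $D(q/Y^4)=O(\xi^{d-3})$, and so $Dq\in\xi^{1+d}L^\infty$.

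**Step 3: $p_\pm$.** We evaluate $G$, $H$ and $K$ with the new $q$. Since $G\in\xi^{2d}L^\infty$ and $d>\frac12$, we have $h_\pm\in L^\infty$. On the UV side we also have $\partial_th_\pm\in L^1$, by (B.2) and $q_t=Dq-xq_x$.

Let $P(t)$ be the common boundary value of $p_\pm$. On the UV side (4.2) gives

$$p_-=P(t)-\int_x^1h_-\,dx',\qquad p_+=P(t-\log x)-\int_0^{-\log x}h_+(t+s,xe^s)\,ds .\tag{B.4}$$

With $t_0=-\log\lambda$, the first condition in (4.5) becomes $P(t+t_0)-P(t)=B(t)$, where

$$B=\log\frac{K^{UV}-H}{\lambda(K^{UV}+H)}+\int_0^{t_0}h_+(t+s,\lambda e^s)\,ds-\int_\lambda^1h_-\,dx .$$

Both $B$ and $B_t$ are in $\mathcal A$. Indeed, $H_t$ involves only $w_{tt}$, $q_t$, $\partial_tp_\pm^{UV}$ and lower derivatives on the brane. The decaying solution is

$$P(t)=-\sum_{n\ge0}B(t+nt_0),$$

and the norms of $P,P_t$ are at most $(1-\lambda^\gamma)^{-1}$ times those of $B,B_t$. Geometrically, this chooses $u$ to be the Koenigs coordinate for light rays bouncing between brane and boundary.

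Equations (B.4) and (4.2) now give the UV bounds on $p_\pm$ in (B.1). The second condition in (4.5) gives the IR values on the brane. From there we integrate $p_-$ in $x$, and set

$$p_+=p_+^{IR}\Big(t+\log\frac\lambda x\Big)-\int_0^{\log(\lambda/x)}h_+(t+s,xe^s)\,ds .$$

Only forward shifts occur, so this is bounded uniformly down to $x=0$.

**Step 4: $w$.** We apply appendix A to $\mathcal F$ and $\vartheta J+J_0$, evaluated on the old unknowns. The function $J$ involves only the controlled traces, so $\vartheta J\in\mathcal A_0$. On the IR side $\mathcal F\in L^\infty$.

On the UV side $p_\pm-P\in\xi L^\infty$, which implies $e^{p_++p_-}Y^{-2}-\xi^{-2}\in\xi^{-1}L^\infty$. The first term of $\mathcal F$ is therefore in $L^2$. By (2.2), every term of $\mathcal R$ contains one of the following products:

- $\chi$ times $q$, $Q_0-1$, $z^2$, or a quadratic expression in $\Phi,\Phi_1,\chi$;
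- $q$ times $\Phi$ or $\Phi_1$.

Thus $\mathcal R\in\xi^{2+2d}L^\infty$. The second term of $\mathcal F$ lies in $\xi^{2d-3/2}L^\infty\subset L^2$, again because $d>\frac12$.

**The fixed point.** By Taylor's formula, each right side above is a finite sum of the products just estimated, multiplied by smooth functions of bounded quantities. The same estimates therefore apply to differences.

In every step, an old unknown occurs only together with another unknown or with a static factor of size $O(\epsilon^d)$. The only order-one dependences are those of step 2 on step 1, and of step 3 on the new $q$. Hence the image of the ball has norm at most

$$C\big(\epsilon^d+\|J_0\|+\|e_0\|+\eta^2\big),$$

and the Lipschitz constant is at most $C(\epsilon^d+\eta)$. We choose $\eta$ small, and then $\epsilon,J_0,e_0$ small. The map is a contraction, and its fixed point is Lipschitz in $(J_0,e_0)$.

For $0<x<1$ the equations express $x$-derivatives through $t$-derivatives on each side of the brane. The solution is therefore classical there.

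## Appendix C. Formation of trapped surfaces

We assume (5.4), so that $0<\alpha<\frac32$, and we choose $\gamma_*/2<\gamma<\gamma_*$.

### C.1 The field on the horizon

Let $\psi_*$ be the eigenfunction of $L$. It has $\psi_*(y_0)\neq0$, since the form (4.9) is non-negative otherwise. The corresponding mode is $w=e^{-\gamma_*t}w_*$, with $w_*=e^{\alpha y}\psi_*$.

In the variable $\sigma=v/(v-u)$, its equation on the IR side is

$$\sigma(1-\sigma)w_*''+(1+\alpha-2\sigma)w_*'+\kappa w_*=0 .$$

Square integrability of $\psi_*$ selects the solution regular at $\sigma=0$, which we normalize as

$$w_*={}_2F_1\big(\Delta-\tfrac32,\tfrac52-\Delta;1+\alpha;\sigma\big).$$

It continues behind $\mathcal H$ to a continuous function on $0\le\sigma\le1$. Gauss's formula and (5.4) give

$$w_*(1)=\frac{\Gamma(1+\alpha)\,\Gamma(\alpha)}{\Gamma(\delta-\gamma_*)\,\Gamma(\Delta-\gamma_*)}\ne0 .\tag{C.1}$$

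Choose $\gamma_*<\gamma'<\min(2\gamma,\delta,\frac32)$. At the fixed point, the forcing terms are quadratic, linear in $\Phi$, or compactly supported in $t$. They therefore satisfy the hypotheses of appendix A with the rate $\gamma'$. Define

$$c=\frac1{2\alpha\|\psi_*\|^2}\int e^{-\alpha\tilde t}\langle\psi_*,\mathbf F\rangle\,d\tilde t .$$

The function $w-c\,\vartheta e^{-\gamma_*t}w_*$ solves (4.8) with a forcing of rate $\gamma'$ for which this integral vanishes. In Duhamel's formula, the growing part of its $\psi_*$ component can then be integrated from $\tilde t=\infty$. On the orthogonal complement $L\ge0$. The energy estimate of appendix A thus holds with rate $\gamma'$, and the rest of that proof is unchanged. We conclude that

$$w=c\,e^{-\gamma_*t}w_*+O(e^{-\gamma't})\tag{C.2}$$

on the IR side, together with first derivatives.

The amplitude $c$ is a nonzero linear functional of $J_0$, plus a term whose Lipschitz constant is $O(\epsilon^d+\eta)$. It therefore vanishes only on a Lipschitz hypersurface of the free data. From now on $c\neq0$.

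### C.2 The equations behind the horizon

We use variables that remain regular at $Q=0$:

$$N=-\frac{z_u}{Q},\qquad \mu=\frac{1+kz^2-Q}{z^4},\qquad \Psi=z^{-3/2}\varphi .$$

Then $\Omega^2=4Nz_v/z^2$, and (2.5)–(2.7) become

$$\Psi_{uv}=-\frac{Nz_v}{z^2}\Big(\frac{V'}\varphi-\frac V2+3kz^2-\frac94Q\Big)\Psi,\tag{C.3}$$

$$\partial_v\log N=-\frac{z\varphi_v^2}{6z_v},\qquad \partial_u\log z_v=-\frac Nz\Big(4Q+\frac V3-2kz^2\Big),\tag{C.4}$$

$$\mu_u=\frac{\varphi_u^2}{6Nz^3}+\frac{NQ}{z^5}\Big(4+\frac V3\Big),\qquad \mu_v=-\frac{Q\varphi_v^2}{6z^3z_v}-\frac{z_v}{z^5}\Big(4+\frac V3\Big).\tag{C.5}$$

We solve these with our data on $v=0$ and the static data on $t=0$. This is a regular semilinear characteristic problem in two dimensions. Picard iteration gives a solution in a thin strip along any compact part of $\mathcal H$. The solution continues as long as $z^{\pm1},z_v^{\pm1},N^{\pm1},Q,\Psi$ and the first derivatives of $\Psi$ stay bounded.

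Put

$$\beta=1-\frac{\gamma_*}2=\frac{1+2\alpha}4<1 .$$

On $v=0$, as $u\to0$, the functions $N$, $z_v$ and $z/|u|$ tend to $\frac12$. From (C.2), $\delta>\gamma_*$ and (C.5) we also have there

$$\Psi=(c'+o(1))|u|^{-\alpha},\qquad |\Psi_u|+|\Psi_v|\le C|u|^{-\alpha-1},\qquad|\mu|\le C|u|^{-4\beta},\tag{C.6}$$

with $c'\ne0$.

Fix $b\ge1$ and consider the region

$$\mathcal D=\big\{u_1\le u<0,\ \ 0\le v\le\min(v_0,\,b|u|^\beta)\big\}.$$

We normalize $v>0$ so that $z_v$ is constant on $u=u_1$. We take $|u_1|$ small, and then $v_0\ll|u_1|$ so small that the fields on $u=u_1$ are close to their values at $v=0$. Below, $o(1)$ refers to this choice at fixed $b$. The constants $C$ do not depend on $b,u_1,v_0$.

We need one elementary estimate. Suppose that on a rectangle $[u_1,u]\times[0,v]$

$$|X_{uv}|\le \frac{C|X|}{(v-u)^2}+\mathcal E,\qquad \int_0^v\mathcal E\,dv'\le m_0|u|^{-\alpha-1},$$

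and that $|X|\le m_0|u|^{-\alpha}$ on its two initial sides. Then

$$|X|\le C'm_0|u|^{-\alpha}.\tag{C.7}$$

To see this, note that $\sigma$ increases with $u$ and $v$, and that $\partial_v\sigma=|u|/(v-u)^2$. Hence

$$\int_{u_1}^u\!\int_0^v\frac{|u'|^{-\alpha}e^{\Lambda\sigma'}}{(v'-u')^2}\,dv'du'\le\frac{|u|^{-\alpha}e^{\Lambda\sigma}}{\Lambda\alpha}.$$

For $\Lambda=2C/\alpha$, the term containing $X$ is absorbed in the supremum norm with weight $|u|^{\alpha}e^{-\Lambda\sigma}$. Since $0\le\sigma\le1$, (C.7) follows.

### C.3 Estimates up to the first marginal surface

Consider points of $\mathcal D$ in whose past rectangle $Q\ge0$. We assume there that

$$\tfrac14\le N,\,z_v\le1,\qquad Q\le2,\qquad|\varphi|\le1,\tag{C.8}$$

and we improve each of these bounds.

First, (C.8) gives $z\asymp v+|u|$. Applying (C.7) to (C.3), and then integrating (C.3) in $u$, we find

$$|\Psi|\le C|u|^{-\alpha},\qquad |\Psi_v|\le C|u|^{-\alpha}/z .$$

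Since $z\le Cb|u|^\beta$ and $3\beta-2\alpha=\gamma_*/2$, it follows that

$$\varphi^2+z^2\varphi_v^2\le Cz^3|u|^{-2\alpha}\le Cb^3|u|^{\gamma_*/2}=o(1).\tag{C.9}$$

The first equation in (C.4) now gives $N=\frac12+o(1)$.

We have $|4+V/3|\le C\varphi^2$. Integrating the two equations (C.5) therefore gives

$$|\mu|\le C|u|^{-4\beta},\qquad z^4\mu\ge z^4\int_{u_1}^u\frac{\varphi_u^2}{6Nz^3}\,du'-o(1).\tag{C.10}$$

In the second inequality, the potential term is bounded by $Cz^3|u|^{-2\alpha}$ and the initial term by $C|u_1|^{4-4\beta}$. This inequality implies $Q\le1+o(1)$.

The first inequality, together with $0\le Q\le2$, implies

$$|1-Q|\le C\min\big(1,\,z|u|^{-\beta}\big).\tag{C.11}$$

The second equation in (C.4) then gives

$$|\partial_u\log z_v|\le C|u|^{-\beta}+Cb^2|u|^{1/2-\alpha}.$$

Both powers are integrable at $u=0$, so $z_v=\frac12+o(1)$.

All the bounds (C.8) have been improved, and (C.3) bounds $\Psi_u$ on compact sets. By continuity, the solution exists and obeys these estimates throughout $\mathcal D$, unless it first reaches a point with $Q=0$.

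### C.4 The marginal surface

Suppose that $Q>0$ on all of $\mathcal D$. By the estimates above, (C.3) takes the form

$$\Psi_{uv}=-\frac{\kappa+e}{(v-u)^2}\,\Psi,\qquad |e|\le o(1)+C\big(z|u|^{-\beta}\big)^{1/2}.$$

Since $\beta<1$, this implies

$$\int_0^v\frac{|e|\,dv'}{(v'-u)^2}\le\frac{o(1)}{|u|}.$$

The function $c'|u|^{-\alpha}w_*(\sigma)$ solves the same equation with $e=0$. Applying (C.7) to the difference gives

$$\Psi=|u|^{-\alpha}\big(c'w_*(\sigma)+o(1)\big)\tag{C.12}$$

uniformly in $\mathcal D$.

Now take $v=b|u|^\beta$, with $|u|$ so small that $v\le v_0$ and $2u\ge u_1$. As $u\to0$, the value of $\sigma$ tends to $1$ at both $(u,v)$ and $(2u,v)$. By (C.1) and (C.12),

$$|\Psi(u,v)-\Psi(2u,v)|\ge c_1|u|^{-\alpha},\qquad c_1=\tfrac12|c'w_*(1)|\,(1-2^{-\alpha})>0 .$$

Cauchy–Schwarz then gives $\int_{2u}^u\Psi_u^2\,du'\ge c_1^2|u|^{-4\beta}$. We also have $\varphi_u^2/z^3\ge\frac12\Psi_u^2-C\Psi^2/z^2$ and $z\ge v/4$. Inserting these in (C.10) and using (C.9), we obtain

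$$z^4\mu\ge\frac{c_1^2}{12}\Big(\frac b4\Big)^4-o(1).$$

The constant $c_1$ does not depend on $b$. We may therefore choose $b$ at the outset so that the right side exceeds $2$. Then $Q=1+kz^2-z^4\mu<0$, which is a contradiction.

Hence $\mathcal D$ contains a first point with $Q=0$. It has $0<v\le v_0$, because $Q>0$ on $\mathcal H$. At this point $z^4\mu=1+o(1)$, so (C.10) gives $z\ge|u|^\beta/C$, while $z\le Cb|u|^\beta$ holds throughout $\mathcal D$. On the brane $a\asymp1/|u|$. Letting $u_1$ and $v_0$ tend to zero proves (5.6).
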